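\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Existence for a Degenerate Diffusion]{Sharp Existence and Smoothing for a Degenerate Diffusion from Plasma-Wave Theory by Lattice Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of existence and positive-time smoothing for
$\partial_tu=\rho_\lambda u\,\partial_x^2u+\rho_\lambda gu$ on the half-line, in the
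weak-solution class of Porteous, Gamba, and Huang. Their existence theorem needs a
correction: the indicator of a fat Cantor set satisfies its hypotheses but admits no weak
solution. We show that a weak solution exists if and only if $\log u_0$ is integrable
near almost every point where $u_0>0$. Thus we prove their theorem for every datum for
which it is true, and with weaker integrability assumptions. The solution is a limit of
solutions to ordinary differential equations on a lattice, and no parabolic theory is
used. The same construction gives nonnegative, mass-conserving solutions of the
associated particle--wave system.
\end{abstract}

\maketitle

\section{Introduction}
We study the Cauchy--Dirichlet problem
\begin{equation}\label{eq:pde}
 \partial_tu=\rho\,u\,(\partial_x^2u+g)\ \text{ in }(0,T)\times(0,\infty),
 \qquad u(t,0)=0,\qquad u(0,\cdot)=u_0\ge0,
\end{equation}
where $\lambda\geq 0$ and
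$\rho(x)=\rho_\lambda(x)=x^{1/2}(x+\lambda)(x+2\lambda)^{1/2}$.
It comes from the quasilinear theory of plasma waves, which couples an electron
distribution $f$ to a wave spectrum $W$. Particles of momentum $x+\lambda$ resonate with
the wavenumber $k(x)=(x^2+2\lambda x)^{-1/2}$, and in terms of $u=k^3W$ the model is
\begin{equation}\label{eq:system}
 \partial_tf=\partial_x(\rho u\,\partial_xf),\qquad \partial_tu=\rho u\,\partial_xf .
\end{equation}
The difference $f-\partial_xu$ is constant in time. Calling its derivative $g$ gives
\eqref{eq:pde}. This reduction is due to Ivanov and Rudakov~\cite{IR} for $\lambda=0$ and
to Huang and Gamba~\cite{HG} in general.

\medskip\noindent
The prototype $\partial_tu=u\Delta u$ has a well-developed theory for continuous data.
Ughi~\cite{U} and Dal Passo and Luckhaus~\cite{DL} constructed solutions, whose supports
do not expand. Bertsch and Ughi~\cite{BU} studied positivity, and Bertsch, Dal Passo, and
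Ughi~\cite{BDU} proved nonuniqueness and one-sided bounds on $\partial_tu$. For
\eqref{eq:pde} itself, Huang and Gamba~\cite{HG} treated smooth, compactly supported data.
Porteous, Gamba, and Huang~\cite[Theorem~1.2]{PGH} then stated existence under weighted
integrability assumptions alone. Their argument uses parabolic regularization, a weighted
Aubin--Lions lemma, and a truncation method for the convergence of gradients.

\medskip\noindent
That statement is false as printed (Corollary~\ref{cor:cantor}), so it cannot be reproved
verbatim. We identify the missing hypothesis, show that it is necessary, and give an
elementary proof of all the conclusions under it. The hypothesis holds automatically
when the initial particle distribution is nonnegative.

\subsection{Notation}
Let $\Omega=(0,\infty)$, $Q_T=(0,T)\times\Omega$, and $d\nu=dx/\rho$. The weight $\rho$ is
smooth on $\Omega$ and satisfies $\rho\ge x^2$. For $q>0$ put
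$\norm{v}_q=(\int_\Omega\abs v^q\,d\nu)^{1/q}$. Integrals with no measure shown are
Lebesgue integrals. The space $V$, called $V_0^{3/2}(\Omega)$ in~\cite{PGH}, is the closure of
$C_c^\infty(\Omega)$ for the norm $\norm v_{3/2}+\norm{v'}_{L^2(\Omega)}$. Throughout,
$\lambda\ge0$, $T>0$, and $\rho g\in L^\infty(\Omega)$. We set
\[
 M=\norm{\rho g}_{L^\infty},\qquad \theta=\norm{(\rho g)_-}_{L^\infty},\qquad
 K_\theta(t)=\int_0^te^{-\theta s}\,ds .
\]

\subsection{Main Results}
We use the notion of solution in~\cite[Definition~1.1]{PGH} without change.

\begin{definition}\label{def:weak}
Let $0\le u_0\in L^1_{loc}(\Omega)$. A function $u\ge0$ is a \textbf{weak solution} of
\eqref{eq:pde} if $u^2\in L^{3/2}(0,T;V)$, $\partial_xu^2\in L^2(Q_T)$,
$\partial_xu\in L^2((0,T')\times D)$ whenever $T'<T$ and $D\Subset\Omega$, and
\begin{equation}\label{eq:weak}
 -\int_{Q_T}u\,\partial_t\phi\,d\nu\,dt
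 +\int_{Q_T}\bigl(u\,\partial_xu\,\partial_x\phi+\abs{\partial_xu}^2\phi-gu\phi\bigr)
 =\int_\Omega u_0\,\phi(0)\,d\nu
\end{equation}
for all $\phi\in C_c^\infty([0,T)\times\Omega)$.
\end{definition}

With the convention $\log0=-\infty$, define the open set
\[
 G=\{x\in\Omega:\ \log u_0\text{ is integrable on a neighborhood of }x\}.
\]

\begin{theorem}[Existence of Weak Solutions]\label{thm:exist}
Let $0\le u_0\in L^1(d\nu)\cap L^3(d\nu)$. Problem~\eqref{eq:pde} has a weak solution if
and only if
\begin{equation}\label{eq:L}
 u_0=0\quad\text{a.e.\ in }\Omega\setminus G. \tag{L}
\end{equation}
If \eqref{eq:L} holds, there is a weak solution with $\partial_xu\in L^2(Q_T)$, with
$u(t)\to u_0$ in $L^3(d\nu)$ as $t\to0$, and with
\begin{equation}\label{eq:Lq}
 \norm{u(t)}_q\le e^{Mt}\norm{u_0}_q\qquad\text{for all }q>0,\ 0<t\le T .
\end{equation}
\end{theorem}

For $\lambda>0$ the integrability assumption is that of~\cite{PGH}. For $\lambda=0$ they
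assume $u_0\in L^\delta(d\nu)\cap L^3(d\nu)$ with $0<\delta<1$, which is stronger. The bound
\eqref{eq:Lq} contains their conclusions $u\in L^\infty(0,T;L^q(d\nu))$ for $q\in[1,3]$ and
$q=\delta$. Condition~\eqref{eq:L} holds if $u_0$ is lower semicontinuous or continuous
almost everywhere, and in particular if $u_0\in BV_{loc}(\Omega)$. It can fail for bounded
data with compact support.

\begin{corollary}[Nonexistence]\label{cor:cantor}
Let $E\subset[1,2]$ be closed, nowhere dense, and of positive measure. For every
$\lambda$, $T$, and $g$ as above, there is no weak solution with $u_0=\mathbf 1_E$.
\end{corollary}

Indeed, every interval contains a subinterval on which $u_0=0$, so $G$ is empty.

The next result contains Theorem~1.4 and Proposition~1.5 of~\cite{PGH}, and improves the
H\"older class there from $C^{1/4,1/2}$ to $C^{1/2,1}$.

\begin{theorem}[Positive-Time Smoothing]\label{thm:smooth}
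The solution constructed in Theorem~\ref{thm:exist} satisfies
$\partial_tu\ge-u/K_\theta(t)$ in $\mathcal D'(Q_T)$. For $0<t_0<T$ and $D\Subset\Omega$, it
is bounded on $[t_0,T]\times D$ and obeys there
\[
 \abs{u(t,x)-u(s,z)}\le C\bigl(\abs{x-z}+\abs{t-s}^{1/2}\bigr).
\]
\end{theorem}

Finally, we recover~\cite[Theorem~1.6]{PGH}, with \eqref{eq:L} added to its first part. Put
\[
 H(x)=-\int_x^\infty g,\qquad f=H+\partial_xu,\qquad W(t,k(x))=k(x)^{-3}u(t,x),
\]
and define the distribution $f_0$ and the function $W_0$ from $u_0$ in the same way. The
weak form of the particle--wave system is that, for all
$\zeta,\xi\in C_c^\infty([0,T)\times\Omega)$,
\begin{equation}\label{eq:sysweak}
\begin{split}
 \int_{Q_T}f\,\partial_t\zeta+\langle f_0,\zeta(0)\rangle
  &=-\int_{Q_T}f\,\partial_x(\rho u\,\partial_x\zeta),\\
 \int_{Q_T}W\partial_t\xi\,dk\,dt+\int_\Omega W_0\,\xi(0)\,dk
  &=\int_{Q_T}f\,\partial_x\bigl((x+\lambda)\rho u\,\xi(t,k(x))\bigr).
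\end{split}
\end{equation}

\begin{theorem}[Induced Solution of the System]\label{thm:system}
Let $0\le u_0\in L^1(d\nu)\cap L^3(d\nu)$.
\begin{enumerate}
\item[(i)] If \eqref{eq:L} holds, then $(f,W)$ satisfies \eqref{eq:sysweak} and $W\ge0$.
\item[(ii)] If $f_0\ge0$ in $\mathcal D'(\Omega)$, then \eqref{eq:L} holds, and the solution
in Theorems~\ref{thm:exist} and~\ref{thm:smooth} can be chosen so that $f\ge0$.
\item[(iii)] If in addition $\int_\Omega x\abs g<\infty$ and
$\int_\Omega xu_0^3\,d\nu<\infty$, then this solution has
$\int_\Omega f(t)=\int_\Omega H$ for all $t\in(0,T]$.
\end{enumerate}
\end{theorem}

\subsection{Strategy of Proof}
We replace $\nu$ by an atomic measure. Equation~\eqref{eq:pde} then becomes a system of
ordinary differential equations for the nodal values of a piecewise linear function
(Section~\ref{sec:lattice}). A minimum principle bounds the second differences from below,
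and this gives compactness of the gradients at positive times. The initial datum is
recovered in Section~\ref{sec:exist} from the logarithmic form of the equation,
$\partial_t\log u=\rho(\partial_x^2u+g)$, which has no quadratic gradient term. These two
sections are the whole proof of existence and smoothing. The logarithm also yields the
necessity of \eqref{eq:L} (Section~\ref{sec:nec}). Section~\ref{sec:system} treats the
system.

\medskip\noindent
The one-sided bound goes back to Aronson and B\'enilan~\cite{AB} and to B\'enilan and
Crandall~\cite{BC}. Its form with $K_\theta$, and its use to bound $\partial_xu$, are
from~\cite{PGH}, where it is applied only after existence has been argued by other means.
Discrete bounds of this kind have been used to prove convergence of schemes for the porous
medium equation by DiBenedetto and Hoff~\cite{DH} and by Monsaingeon~\cite{Mo}. Closest in
method is the work of Di Francesco and Matthes~\cite{DM}, who derive such a bound for a
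particle system and deduce convergence for $L^1$ data. Logarithmic test functions are a
standard tool for the prototype equation. We have not found the criterion \eqref{eq:L}
in the literature.

\section{Lattice Problems}\label{sec:lattice}
In this section and the next, $0\le u_0\in L^1(d\nu)\cap L^3(d\nu)$.

\subsection{Uniform Estimates}
\begin{definition}[Lattice Solutions $u_n$]
For $n\ge2$, divide $[1/n,n]$ into cells $I_i=[x_i,x_{i+1}]$, $0\le i<N$, of length
$h=n^{-3}$. For $0<i<N$ set
\[
 m_i=\nu(I_i),\qquad c_i=\frac1{m_i}\int_{I_i}g\in[-\theta,M],\qquad
 a_i=\exp\Bigl(\frac1{m_i}\int_{I_i}\log u_0\,d\nu\Bigr)\in[0,\infty).
\]
Let $y_0=y_N=0$, and let $y_1,\dots,y_{N-1}$ solve
\begin{equation}\label{eq:ode}
 \dot y_i=y_ir_i,\qquad r_i=\frac{y_{i+1}-2y_i+y_{i-1}}{h\,m_i}+c_i,\qquad y_i(0)=a_i .
\end{equation}
The function $u_n(t,\cdot)$ is affine on each cell, equals $y_i(t)$ at $x_i$, and vanishes
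outside $[1/n,n]$.
\end{definition}

We use only two properties of the geometric means $a_i$:
\begin{align}
 m_ia_i^q&\le\int_{I_i}u_0^q\,d\nu &&\text{for }q>0,\label{eq:D1}\\
 \sum_i m_i\phi(x_i)\log a_i&\longrightarrow\int_\Omega\phi\log u_0\,d\nu
 &&\text{for }\phi\in C_c^\infty(G).\label{eq:D2}
\end{align}
The first is Jensen's inequality. In the second we omit indices with $\phi(x_i)=0$; it
holds because $\log u_0\in L^1_{loc}(G)$ and $\phi$ is uniformly continuous.

Put $\nu_n=\sum m_i\delta_{x_i}$ and $\gamma_n=\sum m_ic_i\delta_{x_i}$. Then
$\abs{\gamma_n}\le M\nu_n$, and $\nu_n\to\nu$ and $\gamma_n\to g\,dx$ against functions in
$C_c(\Omega)$. The jump of $\partial_xu_n$ at $x_i$ is $d_i=m_i(r_i-c_i)$. Summation by parts
therefore gives
\begin{equation}\label{eq:sbp}
 \sum_{0<i<N}m_ir_i\,\psi(x_i)=-\int\partial_xu_n\,\psi'+\int\psi\,d\gamma_n
\end{equation}
for every absolutely continuous $\psi$ that vanishes at $x_0$ and $x_N$.

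\begin{proposition}[Uniform Estimates]\label{prop:energy}
The solution of \eqref{eq:ode} is global and nonnegative, and
\begin{gather}
 \int u_n(t)^q\,d\nu_n\le e^{qMt}\norm{u_0}_q^q\qquad(q>0),\label{eq:nLq}\\
 \int_{Q_T}\abs{\partial_xu_n}^2\le e^{MT}\norm{u_0}_1,\qquad
 9\int_{Q_T}\abs{u_n\partial_xu_n}^2\le e^{3MT}\norm{u_0}_3^3.\label{eq:ngrad}
\end{gather}
\end{proposition}
\begin{proof}
A local solution exists, and $y_i(t)=a_i\exp\int_0^tr_i\ge0$. Taking $\psi=qu_n^q$ in
\eqref{eq:sbp} gives
\[
 \frac d{dt}\int u_n^q\,d\nu_n+q\int\partial_xu_n\,\partial_x(u_n^q)
 =q\int u_n^q\,d\gamma_n\le qM\int u_n^q\,d\nu_n .
\]
The second term on the left is nonnegative. Gronwall's inequality and \eqref{eq:D1} yield
\eqref{eq:nLq}, and the cases $q=1,3$ yield \eqref{eq:ngrad}. The case $q=1$ also excludes
blowup.
\end{proof}

\begin{proposition}[B\'enilan--Crandall Bound]\label{prop:bc}
For $0<i<N$ and $t>0$, we have $r_i(t)\ge-1/K_\theta(t)$.
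\end{proposition}
\begin{proof}
Differentiating $r_i$ and using \eqref{eq:ode}, we find
\[
 \dot r_i=\frac1{hm_i}\sum_{j=i\pm1}y_j\,(r_j-r_i)+r_i(r_i-c_i),
\]
where terms with $j\in\{0,N\}$ are absent. Fix $\theta'>\theta$ and let $K=K_{\theta'}$, so
that $K(0)=0$ and $\dot K=1-\theta'K$. For small $t>0$, all $r_i+1/K$ are positive. Suppose
one of them vanishes at a first time. At that time $r_j\ge r_i=-1/K$ for every $j$, so
\[
 \frac d{dt}\Bigl(r_i+\frac1K\Bigr)\ge\frac{1+c_iK}{K^2}-\frac{1-\theta'K}{K^2}
 =\frac{c_i+\theta'}K>0 .
\]
This is impossible at a first zero. Now let $\theta'\downarrow\theta$.
\end{proof}

\subsection{Compactness}
\begin{proposition}[Interior Estimates]\label{prop:interior}
Let $0<t_0<T$, and let $D\subset\Omega$ be a compact interval. There are constants $C_0$,
independent of $D$, and $C$ such that for all large $n$ and all $s,t\in[t_0,T]$,
\begin{gather}
 u_n(t,x)\le C_0\sqrt x\quad\text{on }\Omega,\label{eq:sqrt}\\
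 \norm{\partial_xu_n(t)}_{L^\infty(D)}+\operatorname{Var}_D\partial_xu_n(t)\le C,\label{eq:bv}\\
 \norm{u_n(t)-u_n(s)}_{L^\infty(D)}\le C\abs{t-s}^{1/2}.\label{eq:time}
\end{gather}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:bc}, $d_i\ge-\Lambda m_i$ with $\Lambda=M+1/K_\theta(t_0)$. Hence
\[
 \int_\Omega\abs{\partial_xu_n(t)}^2=-\sum_id_iy_i\le\Lambda e^{MT}\norm{u_0}_1,
\]
and \eqref{eq:sqrt} follows by Cauchy--Schwarz.

Choose compact intervals $D\subset D'\subset D''\subset\Omega$, each in the interior of the
next. On $D''$, the function $\partial_xu_n(t,x)+\Lambda\nu_n(D''\cap(0,x])$ is nondecreasing
and is bounded in $L^2$ uniformly in $n$ and $t$. Its values on $D'$ lie between its
averages over the two components of $D''\setminus D'$. So it is uniformly bounded on $D'$,
and by monotonicity so is its variation. Since $\nu_n(D'')\le C$, this proves
\eqref{eq:bv} on $D'$, and $\sum_{x_i\in D'}\abs{d_i}\le C$.

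For $x_i\in D'$ we have $m_i\dot y_i=y_i(d_i+m_ic_i)$, $y_i\le C$, and $m_i\ge h/C$. Thus
\[
 \norm{\partial_tu_n}_{L^1(D)}\le h\sum_{x_i\in D'}\abs{\dot y_i}\le C .
\]
It follows that $w=u_n(t)-u_n(s)$ satisfies $\norm w_{L^1(D)}\le C\abs{t-s}$ and
$\abs{w'}\le C$ on $D$. Averaging over a subinterval of length $l$ containing $x$ gives
$\abs{w(x)}\le C\abs{t-s}/l+Cl$. Take $l=\abs D\,(\abs{t-s}/T)^{1/2}$.
\end{proof}

\begin{proposition}[Convergence to a Limit Function]\label{prop:limit}
Along a subsequence, $u_n\to u\ge0$ locally uniformly in $(0,T]\times\Omega$, and
$\partial_xu_n\to\partial_xu$ in $L^2((t_0,T)\times D)$ for all $t_0>0$ and
$D\Subset\Omega$. The limit satisfies \eqref{eq:Lq} and the conclusions of
Theorem~\ref{thm:smooth}. Moreover $\partial_xu,\,\partial_xu^2\in L^2(Q_T)$ and
$u^2\in L^{3/2}(0,T;V)$.
\end{proposition}
\begin{proof}
The Arzel\`a--Ascoli theorem gives the subsequence, and the limit inherits
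\eqref{eq:sqrt} and the Lipschitz and H\"older bounds. For each $t>0$, Helly's selection
theorem and \eqref{eq:bv} show that $\partial_xu_n(t)$ is precompact in $L^2(D)$. Its only
possible limit is $\partial_xu(t)$. Bounded convergence in $t$ now gives the convergence of
gradients.

The inequality $\partial_tu_n\ge-u_n/K_\theta$ holds at the nodes, hence everywhere, and it
passes to the limit in distributions. The bounds \eqref{eq:nLq} and \eqref{eq:ngrad} pass to
the limit after inserting a compactly supported cutoff $0\le\chi\le1$, and we then let
$\chi\uparrow1$.

It remains to check that $v=u(t)^2$ lies in $V$ for a.e.\ $t$, since the bounds just proved
control its norm. We have $v\in L^{3/2}(d\nu)$, $v'\in L^2(\Omega)$, and $v(0+)=0$ by
\eqref{eq:sqrt}. Hardy's inequality $\int v^2/x^2\le4\int\abs{v'}^2$ gives
$v/x\in L^2(\Omega)$. Choose $\chi_j\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $[1/j,j]$,
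with $\abs{\chi_j'}\le C/x$. Then $\chi_jv\in V$ by mollification, and $\chi_jv\to v$ in the
norm of $V$ by dominated convergence.
\end{proof}

\section{Existence of Weak Solutions}\label{sec:exist}
Let $u$ be the limit from Proposition~\ref{prop:limit}.

\subsection{The Initial Trace}
\begin{proposition}[Attainment of the Datum]\label{prop:trace}
If \eqref{eq:L} holds, then $u(t)\to u_0$ in $L^3(d\nu)$ as $t\to0$.
\end{proposition}
\begin{proof}
Fix $0\le\phi\in C_c^\infty(G)$. For large $n$, \eqref{eq:D2} shows that $a_i>0$ whenever
$\phi(x_i)>0$, and then $r_i=\frac d{dt}\log y_i$. Take $\psi=\phi$ in \eqref{eq:sbp} and
integrate in time. By Cauchy--Schwarz and \eqref{eq:ngrad},
\[
 \sum_im_i\phi(x_i)\log y_i(t)\ge\sum_im_i\phi(x_i)\log a_i-C_\phi\sqrt t .
\]
Increase $y_i(t)$ to $y_i(t)+\eps$, where $\eps>0$, and let $n\to\infty$ to obtain
\begin{equation}\label{eq:loglower}
 \int\phi\log(u(t)+\eps)\,d\nu\ge\int\phi\log u_0\,d\nu-C_\phi\sqrt t .
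\end{equation}

By \eqref{eq:Lq}, every sequence of times tending to $0$ has a subsequence $t_j$ with
$u(t_j)\rightharpoonup v\ge0$ in $L^3(d\nu)$. Concavity gives
\[
 \log(u(t_j)+\eps)\le\log(v+\eps)+\frac{u(t_j)-v}{v+\eps},
\]
and the integral of the last term against $\phi\,d\nu$ tends to zero. So
\eqref{eq:loglower} implies $\int\phi\log(v+\eps)\,d\nu\ge\int\phi\log u_0\,d\nu$. Since
$\phi$ and $\eps$ are arbitrary, $v\ge u_0$ a.e.\ in $G$. By \eqref{eq:L}, the same holds
a.e.\ in $\Omega$. On the other hand, \eqref{eq:Lq} gives
\[
 \norm v_3\le\liminf_j\norm{u(t_j)}_3\le\limsup_j\norm{u(t_j)}_3\le\norm{u_0}_3 .
\]
Hence $v=u_0$ and the norms converge. By uniform convexity of $L^3$, the convergence is
strong.
\end{proof}

\subsection{Existence and Smoothing}
\begin{proof}[Proof of Theorem~\ref{thm:exist} (sufficiency) and Theorem~\ref{thm:smooth}]
After Propositions~\ref{prop:limit} and~\ref{prop:trace}, only \eqref{eq:weak} remains. Let
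$\phi\in C_c^\infty([0,T)\times\Omega)$. With $\psi=u_n\phi$, identity \eqref{eq:sbp} reads
\[
 \int\phi\,\partial_tu_n\,d\nu_n
 +\int\bigl(u_n\partial_xu_n\,\partial_x\phi+\abs{\partial_xu_n}^2\phi\bigr)
 =\int u_n\phi\,d\gamma_n .
\]
Integrate over $(\tau,T)$, where $\tau>0$, and integrate the first term by parts in time.
Proposition~\ref{prop:limit} lets us send $n\to\infty$:
\[
 -\int_\tau^T\!\!\int u\,\partial_t\phi\,d\nu\,dt
 +\int_\tau^T\!\!\int\bigl(u\,\partial_xu\,\partial_x\phi+\abs{\partial_xu}^2\phi-gu\phi\bigr)
 =\int u(\tau)\phi(\tau)\,d\nu .
\]
The integrands on the left are integrable on all of $Q_T$. Letting $\tau\to0$ and using
Proposition~\ref{prop:trace} gives \eqref{eq:weak}.
\end{proof}

\section{Necessity of the Logarithmic Condition}\label{sec:nec}
In this section $u$ is an arbitrary weak solution in the sense of
Definition~\ref{def:weak}. We need a chain rule of a standard type
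(cf.~\cite[Lemma~1.5]{AL}), which we prove in the form required.

\begin{lemma}[Chain Rule]\label{lem:chain}
There is a set $\mathcal T\subset(0,T)$ of full measure with the following property. Let
$\beta\in C^2([0,\infty))$ have bounded first and second derivatives, and put
$b(s)=s\beta'(s)$. Then for $t\in\mathcal T$ and $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:chain}
 \int\bigl(\beta(u(t))-\beta(u_0)\bigr)\phi\,d\nu
 =\int_0^t\!\!\int\Bigl(b(u)\,(g\phi-\partial_xu\,\phi')-b'(u)\abs{\partial_xu}^2\phi\Bigr),
\end{equation}
and the integrand on the right is integrable.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the set of Lebesgue points of $t\mapsto u(t)\in L^1_{loc}(\Omega)$. Fix
$t\in\mathcal T$ and an interval $D\Subset\Omega$ containing $\operatorname{supp}\phi$. Put
$A=u\,\partial_xu$ and $B=gu-\abs{\partial_xu}^2$. Definition~\ref{def:weak} gives
$u\in L^2(0,t;H^1_{loc})$, $A\in L^2(Q_T)$, and $B\in L^1(0,t;L^1_{loc})$.

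Let $\eta_\sigma\ge0$ be a mollifier in $x$. Set $u_\sigma=\rho\,(\eta_\sigma*(u/\rho))$, and
define $u_{0,\sigma}$ likewise. Test \eqref{eq:weak} with a translate of $\eta_\sigma$ times a
Lipschitz approximation of $\mathbf 1_{[0,s]}$ in time. For small $\sigma$ and
$s\in\mathcal T$, this gives
\[
 \frac{u_\sigma(s)-u_{0,\sigma}}{\rho}
 =\int_0^s\bigl(\partial_x(\eta_\sigma*A)+\eta_\sigma*B\bigr)\qquad\text{on }D .
\]
The chain rule for absolutely continuous functions of time then yields
\[
 \int\bigl(\beta(u_\sigma(t))-\beta(u_{0,\sigma})\bigr)\phi\,d\nu
 =\int_0^t\!\!\int\Bigl((\eta_\sigma*B)\,\beta'(u_\sigma)\phi
   -(\eta_\sigma*A)\,\partial_x\bigl(\beta'(u_\sigma)\phi\bigr)\Bigr).
\]
Along a sequence $\sigma\to0$, we have $u_\sigma\to u$ a.e.\ and in $L^2(0,t;H^1(D))$. Hence
$\beta'(u_\sigma)\phi\to\beta'(u)\phi$ boundedly a.e.\ and in $L^2(0,t;H^1(D))$. Also
$\eta_\sigma*A\to A$ in $L^2$ and $\eta_\sigma*B\to B$ in $L^1$ on $(0,t)\times D$. So the
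right side converges, and expanding its limit gives the right side of \eqref{eq:chain}. The
left side converges because $\beta$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist} (necessity)]
Removing a null set from $\mathcal T$, we may assume that $u(t)$ is continuous on $\Omega$
for every $t\in\mathcal T$.

We first show that $u(t)=0$ on $\Omega\setminus G$. Take $\beta(s)=\log(s+\eps)$, for which
$0\le b\le1$ and $b'\ge0$. For $\phi\ge0$, \eqref{eq:chain} gives
\[
 \int\phi\log(u(t)+\eps)\,d\nu\le\int\phi\log(u_0+\eps)\,d\nu
 +\int_0^t\!\!\int\bigl(\abs g\phi+\abs{\partial_xu}\abs{\phi'}\bigr).
\]
The last integral is finite and independent of $\eps$. If $u(t,x)>0$, choose $\phi$ with
$\phi(x)>0$ and with support in $\{u(t)>0\}$. The left side then stays bounded below as
$\eps\downarrow0$. By monotone convergence $\int\phi\log u_0\,d\nu>-\infty$. Since
$(\log u_0)_+\le u_0$, we conclude that $x\in G$.

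Now take $\beta(s)=s/(1+s)$. By \eqref{eq:chain}, $\beta(u(t))\to\beta(u_0)$ in
$\mathcal D'(\Omega)$ as $t\to0$ in $\mathcal T$. As $\beta$ is bounded, the convergence is
also weak-$*$ in $L^\infty(\Omega)$. Each $\beta(u(t))$ vanishes on $\Omega\setminus G$, so
$\beta(u_0)$ vanishes a.e.\ there. This is \eqref{eq:L}.
\end{proof}

\begin{remark}[The Gap in the Earlier Argument]
The proof of~\cite[Proposition~3.3]{PGH} estimates the positive part of a difference of
truncations and treats the negative part by analogy. For the negative part, however, the
test function is divided by the shifted regularized solution, so the time derivative
falls on its logarithm. Integration by parts in time leaves an initial term containing
$\log(u_{0,n}+1/n)$, where $u_{0,n}$ is their regularized datum. Their hypotheses do not
control this term.
\end{remark}

\section{Induced Solution of the System}\label{sec:system}
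The computation for part (i) is that of~\cite{HG,PGH}. For part (ii) we follow~\cite{PGH} in
choosing approximate data whose particle distribution is almost nonnegative.

\begin{proof}[Proof of Theorem~\ref{thm:system}]
\emph{(i).} Put $\phi=\rho\eta$ in \eqref{eq:weak}, where
$\eta\in C_c^\infty([0,T)\times\Omega)$. Since $H'=g$,
\[
 \int_{Q_T}u\,\partial_t\eta+\int_\Omega u_0\,\eta(0)=\int_{Q_T}f\,\partial_x(\rho u\eta).
\]
The choice $\eta=\partial_x\zeta$ gives the first identity in \eqref{eq:sysweak}. The choice
$\eta=(x+\lambda)\,\xi(t,k(x))$ gives the second, because $\abs{k'}=(x+\lambda)k^3$.

\emph{(ii).} We may take $u_0+\int_1^xH$ to be nondecreasing. Then $u_0$ is locally bounded
and continuous off a countable set. So $u_0$ vanishes a.e.\ outside the open set
$G'\subset G$ of points near which it is bounded away from zero. In particular
\eqref{eq:L} holds.

We change the lattice data. Put $\eps_n=n^{-1/2}$, and on $[1/n,n]$ define
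\[
 \ell_n(x)=\int_x^n(H+\eps_n),\qquad w_n=\min(u_0,\ell_n),\qquad a_i=\inf_{I_i}w_n .
\]
Since $\abs H\le M/x$, we have $\ell_n\ge\eps_n(n-x)-M\log(n/x)$. This lower bound is
concave, is nonnegative at both endpoints for large $n$, and tends to $\infty$ locally
uniformly. Hence $a_i\ge0$ and \eqref{eq:D1} holds. By bounded convergence, \eqref{eq:D2}
holds with $G'$ in place of $G$. Sections~\ref{sec:lattice} and~\ref{sec:exist} therefore
apply with $G'$ in place of $G$.

Let $F_i=H(x_{i+1})+(y_{i+1}-y_i)/h$ for $0\le i<N$. The function
$w_n+\int_1^x(H+\eps_n)$ is nondecreasing, and $h\abs g\le M/n$ on $[1/n,n]$. Thus for
$i\le N-2$ and $x\in I_i$,
\[
 w_n(x+h)\ge y_i(0)-h\bigl(H(x_{i+1})+\eps_n+M/n\bigr).
\]
Taking the infimum over $x$ gives $F_i(0)\ge-\eps_n-M/n$. This also holds for $i=N-1$,
since $a_{N-1}=0$ and $F_{N-1}(0)=H(n)$. Next, $m_ir_i=F_i-F_{i-1}$, so
\[
 h\dot F_i=\frac{y_{i+1}}{m_{i+1}}(F_{i+1}-F_i)+\frac{y_i}{m_i}(F_{i-1}-F_i),
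\]
where the terms containing $y_0$ or $y_N$ are absent. The coefficients $y_j/m_j$ are
nonnegative, so $\min_iF_i$ is nondecreasing in time. Letting $n\to\infty$ gives
$f(t)\ge0$ a.e.\ for each $t>0$.

\emph{(iii).} Take $\psi=3xu_n^3$ in \eqref{eq:sbp}. Since $\int u_n^3\,\partial_xu_n=0$,
\[
 \frac d{dt}\int xu_n^3\,d\nu_n\le3M\int xu_n^3\,d\nu_n .
\]
By \eqref{eq:D1}, the initial value is at most $\int xu_0^3\,d\nu$. Hence
$\int xu(t)^3\,d\nu<\infty$. As $\int_1^\infty x\,d\nu=\infty$, there are $R_j\to\infty$ with
$u(t,R_j)\to0$. Also $u(t,0+)=0$ by \eqref{eq:sqrt}, and $H\in L^1(\Omega)$ by Fubini's
theorem. Since $f\ge0$, monotone convergence in
\[
 \int_{1/j}^{R_j}f(t)=\int_{1/j}^{R_j}H+u(t,R_j)-u(t,1/j)
\]
completes the proof.
\end{proof}

\end{document}
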